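\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{A wavelet estimator of the scaling function of a multifractal
cascade beyond the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One path of a log-infinitely divisible cascade, or of the multifractal random
walk that it drives, is observed at $n$ equally spaced points of a fixed
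interval. The target is the scaling function $\zeta(q)$, for which no
parametric form is assumed. Estimators based on sample moments fail when $q$
lies outside a critical interval, and their known rates inside it are
polynomially slower than $n^{-1/2}$. We introduce an estimator based on
wavelet-type coefficients of the logarithms of the data. It converges at the
rate $n^{-1/2}$, up to a power of $\log n$, on both sides of the critical
exponents, and even at orders where the moments of the cascade are infinite.
We also show that no estimator converges faster than $n^{-1/2}$.
\end{abstract}

\section{Introduction}

Let $\psi$ be the Laplace exponent of an infinitely divisible law,
\begin{equation}\label{eq:psi}
\psi(q)=bq+\frac{\sigma^2q^2}{2}+\int(e^{qx}-1-qx)\,\nu(dx),\qquad \psi(1)=0,
\end{equation}
and let $T>0$. Equip the set of intervals $[u,u+l]$ with the measure
\begin{equation}\label{eq:mu}
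\mu(du,dl)=du\,\{l^{-2}\mathbf 1(l<T)\,dl+T^{-1}\delta_T(dl)\},
\end{equation}
and let $\Lambda$ be an independently scattered random measure on this set with
$\E e^{q\Lambda(S)}=e^{\psi(q)\mu(S)}$. Write $\omega_\eta(x)$ for the
$\Lambda$-measure of the intervals of length at least $\eta$ that contain $x$.
The \emph{cascade} $M$ is the almost sure weak limit of
$e^{\omega_\eta(x)}dx$ as $\eta\to0$. This model is due to Bacry and Muzy
\cite{BM}; see also \cite{BaMa,BJ}. If $\psi'(1)<1$, then $M$ is nondegenerate,
the masses of intervals converge in $L^1$, and
\begin{equation}\label{eq:zeta}
\E M([0,t])^q=c_q\,t^{\zeta(q)},\quad 0<t\le T,\qquad\text{where }
\zeta(q)=q-\psi(q),
\end{equation}
whenever this moment is finite. We call $\zeta$ the \emph{scaling function}. It
is defined wherever $\psi$ is finite. The \emph{multifractal random walk} is
$X_t=B(M([0,t]))$, where $B$ is an independent Brownian motion. These are
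standard models for intermittency in turbulence and in finance.

Suppose that $M([0,t])$ or $X_t$ is observed at $t=k/n$, $k=0,\dots,n$, along
a single path. We wish to estimate $\zeta$ when $\sigma$, $\nu$ and $T$ are
unknown. We shall construct an estimator and bound its bias and fluctuations
(Theorem~\ref{thm:rate}). It attains the rate $n^{-1/2}$ up to logarithms
(Corollary~\ref{cor:rate}), and the exponent $1/2$ cannot be improved
(Theorem~\ref{thm:lower}).

The mathematical literature on this problem follows two main lines.
\begin{enumerate}
\item[(1)] One compares the sample moments $\sum_kM([k/n,(k+1)/n])^q$ across
resolutions. This recovers $\zeta(q)$ only between the \emph{critical
exponents}, which are the solutions of $q\psi'(q)-\psi(q)=1$. Beyond them, the
limit is an affine function of $q$ instead of $\zeta(q)$. See Molchan
\cite{Mol} and Ossiander and Waymire \cite{OW} for dyadic cascades,
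\cite{Lud,Duv} for continuous models, and \cite{LAC} for a numerical study of
this \emph{linearization effect}. The sharpest rates known to us are those of
Lude\~na and Soulier \cite{LS}. For small enough $q>0$, their ratio estimator
has an error of order $n^{-(1-\chi(q))/2}$, where
\begin{equation}\label{eq:chi}
\chi(q)=\psi(2q)-2\psi(q)>0 .
\end{equation}
\item[(2)] One collects more data. Mandelbrot \cite{Man} proposed to reach the
``latent'' part of the multifractal spectrum through many independent samples.
In the mixed asymptotics of \cite{BGHM}, the length of the record grows like a
power of the resolution. This moves the critical exponents, but does not remove
them.
\end{enumerate}
Log-cumulants \cite{WAJ} give access to Taylor coefficients of $\zeta$ at the
origin, and there are parametric methods for the log-normal model \cite{BKM}.
It is also known that the exponents in the critical interval can determine the
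law of the multipliers \cite{OW}. To our knowledge, however, the optimal rate
for $\zeta(q)$ from one path has remained unknown, both inside and outside the
critical interval. We determine it up to logarithmic factors.

Our starting point is the work of Moulines, Roueff and Taqqu \cite{MRT} on the
memory parameter of a nonstationary time series. There, vanishing moments
remove the nonstationary part of the series. Rate optimality then follows from
two properties of the wavelet coefficients: a scaling law with a controlled
remainder, and a variance bound of the same form as under independence. We
apply this idea to the \emph{logarithms} of the masses, in which the coarse
scales act additively. A filter with zero sum removes them, and with them the
cause of the linearization effect. Empirical Laplace transforms take the place
of empirical variances. The remainder in the scaling law turns out to be
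infinitely differentiable, with explicit bounds, so it can be extrapolated
away at a logarithmic cost.

Section~\ref{sec:wav} defines the coefficients and states their two
properties. The estimator and the main results are in Section~\ref{sec:main},
and Section~\ref{sec:disc} comments on them. The two properties are
established in Sections~\ref{sec:cond} and~\ref{sec:smooth}.
Section~\ref{sec:proofs} contains the proofs of the upper and lower bounds.

\section{The wavelet analysis}\label{sec:wav}

For a family $S$ of intervals, let $\omega_S(x)=\Lambda(\{I\in S:x\in I\})$,
and let $M_S$ be the cascade constructed from the intervals of $S$ alone. The
\emph{inner cascade} of an interval $J$ with $|J|\le T$ is the one constructed
from the intervals contained in $J$. In terms of the endpoints $u<v$, their
intensity is $du\,dv/(v-u)^2$, which is invariant under affine maps. The inner
mass of the middle half of $J$ is therefore distributed as $|J|Z$, where the
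law of $Z$ depends only on $\psi$. By Fatou's lemma, $\E Z\le1/2$.

Fix $Q\ge1$, the largest order of interest, and $A\ge2$. We denote by
$\mathcal C(Q,A)$ the class of exponents \eqref{eq:psi} such that
\begin{itemize}
\item[(A-1)] $\psi(10Q)\le A$ and $\psi(-10Q)\le A$;
\item[(A-2)] $\Prob(Z\ge1/A)\ge1/A$.
\end{itemize}
Since $\psi(1)=0$, (A-1) bounds $|b|$, $\sigma^2$,
$\int x^2e^{Q|x|}\nu(dx)$ and $\sup_{|q|\le10Q}|\psi(q)|$ in terms of $Q$ and
$A$. Outside the proof of Theorem~\ref{thm:lower}, $C$ denotes a constant that
depends only on $Q$ and $A$ and may change from line to line.

\begin{remark}\label{rem:class}
(A-2) only quantifies nondegeneracy. By the factorization \eqref{eq:factor}
below, $Z$ is not almost surely zero when $\psi'(1)<1$. Hence every $\psi$ that
is finite on $\R$ and has $\psi'(1)<1$ belongs, for each $Q$, to some
$\mathcal C(Q,A)$. This includes the log-normal and log-Poisson models. If
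$\psi(2)<1$, then $\E Z=1/2$ and
$\E Z^2\le\int_0^1\!\int_0^1|x-y|^{-\psi(2)}dx\,dy$, so the Paley--Zygmund
inequality gives (A-2) with an explicit $A$.
\end{remark}

For integers $k\ge0$ and $a\ge1$ with $k+a\le n$, the data provide one of
\begin{itemize}
\item[(O-1)] $\mathcal M(k,a)=M([k/n,(k+a)/n])$;
\item[(O-2)] $\mathcal M(k,a)=(X_{(k+a)/n}-X_{k/n})^2$.
\end{itemize}
Let $L\ge2$ be an integer, the \emph{reference scale}, and put
\[
r=\lceil5Q\rceil,\qquad \ell=(2r+1)L,\qquad N=n-2\ell+1,\qquad \bar Q=9Q/8 .
\]
We always assume that $4\ell\le n\min(1,T)$. The coefficient at scale
$1\le a\le L/2$ and position $0\le k<N$ is
\begin{equation}\label{eq:W}
W_{a,k}=\frac1r\sum_{i=1}^r\Bigl\{\log\mathcal M\bigl(k+(2i-1)a,\,a\bigr)
-\log\mathcal M\bigl(k+\ell+(2i-1)L,\,L\bigr)\Bigr\}.
\end{equation}
It compares $r$ short intervals with $r$ long ones. All $2r$ intervals are
disjoint, and the weights sum to zero, as for the Haar wavelet. The analog of
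the scaling and weak dependence properties of \cite{MRT} is the following.

\begin{condition}\label{cond}
There are functions $g_q$ on $(0,1/2]$, independent of $n$, $L$ and $k$, such
that, with $\eps=a/L$,
\begin{equation}\label{eq:scaling}
\E e^{qW_{a,k}}=\eps^{\zeta(q)}e^{g_q(\eps)}\quad\text{and}\quad
|g_q(\eps)|\le C\qquad\text{for }|q|\le2\bar Q .
\end{equation}
For $|q|\le Q$, $g_q$ extends to a $C^\infty$ function on $[0,1/2]$, and
\begin{equation}\label{eq:gevrey}
\sup_{[0,1/2]}|g_q^{(m)}|\le m!\,(Cm)^m,\qquad m\ge1 .
\end{equation}
For all complex $z$ with $|z|\le\bar Q$,
\begin{equation}\label{eq:weak}
\Var\Bigl(\frac1N\sum_{k=0}^{N-1}e^{zW_{a,k}}\Bigr)
\le C\,\frac Ln\,\E e^{2(\operatorname{Re}z)W_{a,0}} .
\end{equation}
\end{condition}

Relation \eqref{eq:scaling} shows that the coefficients retain the exponent
$\zeta(q)$. Relation \eqref{eq:weak} says that they behave like $n/L$
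independent variables, although they come from a single path. The next theorem
is proved in Sections~\ref{sec:cond} and~\ref{sec:smooth}.

\begin{theorem}\label{thm:cond}
If $\psi\in\mathcal C(Q,A)$, then Condition~\ref{cond} holds under both
\textup{(O-1)} and \textup{(O-2)}.
\end{theorem}

\begin{remark}
The average over $r$ separated intervals in \eqref{eq:W} keeps
$\E e^{qW_{a,k}}$ finite when $\E M([0,t])^q$ is infinite. It also permits
negative $q$ under (O-2), where $X_t^2$ has few negative moments.
\end{remark}

\section{Asymptotic behavior of the estimator}\label{sec:main}

Define the empirical Laplace transform at scale $a$ by
\[
\hat m_a(q)=\frac1N\sum_{k=0}^{N-1}e^{qW_{a,k}} .
\]
With two scales, the wavelet Whittle estimator of \cite{MRT} reduces to the
logarithm of a ratio of empirical variances. Its counterpart here is
$\log_2\{\hat m_{2a}(q)/\hat m_a(q)\}$. By \eqref{eq:scaling}, this estimates
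$\zeta(q)$ plus a smooth function of $a/L$ that vanishes at $0$. We extrapolate
to $a=0$ from the scales $a=j^2$. For an integer $K\ge1$ with $4K^2\le L$, set
\begin{equation}\label{eq:est}
\hat\zeta(q)=\sum_{j=1}^Kw_j\log_2\frac{\hat m_{2j^2}(q)}{\hat m_{j^2}(q)},
\qquad w_j=\frac{2(-1)^{j-1}(K!)^2}{(K-j)!\,(K+j)!}.
\end{equation}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume Condition~\ref{cond} and \textup{(A-1)}. For $|q|\le Q$, let
$v(q)=KL^{1+\chi(q)}/n$. Then, for all $x>0$,
\begin{equation}\label{eq:rate}
\Prob\Bigl\{|\hat\zeta(q)-\zeta(q)|>x\,v(q)^{1/2}+(CK^3/L)^K\Bigr\}
\le \frac Cx+Cv(q).
\end{equation}
The same bound holds for $\sup_{|q|\le Q}|\hat\zeta(q)-\zeta(q)|$, with
$\chi(q)$ replaced by a constant $\chi_*$ that depends only on $Q$ and $A$.
\end{theorem}

A logarithmic reference scale already makes the bias negligible.

\begin{corollary}[Nearly parametric rate]\label{cor:rate}
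Take $K=\lceil\log n\rceil$ and $L=K^4$, and let $T_0>0$. Under \textup{(O-1)}
or \textup{(O-2)}, uniformly over $\psi\in\mathcal C(Q,A)$ and $T\ge T_0$,
\begin{align*}
\hat\zeta(q)-\zeta(q)&=O_\Prob\bigl(n^{-1/2}(\log n)^{5/2+2\chi(q)}\bigr),
\qquad |q|\le Q,\\
\sup_{|q|\le Q}|\hat\zeta(q)-\zeta(q)|&=O_\Prob(\rho_n),\qquad\text{where }
\rho_n=n^{-1/2}(\log n)^{5/2+2\chi_*}.
\end{align*}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:cond} and~\ref{thm:rate}. The bias term is $(C/K)^K$,
which is $o(1/n)$, and $v(q)=K^{5+4\chi(q)}/n$.
\end{proof}

Two quantities that depend on $\zeta$ beyond the critical exponents follow at
once. The first is the Legendre spectrum
$\mathcal D(h)=\inf_{|q|\le Q}\{qh-\zeta(q)+1\}$, whose negative values are
the latent dimensions of \cite{Man}. The second is the solution $q_c>1$ of
$\zeta(q_c)=1$. It is the order at which the moments of $M$ become infinite
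\cite{BM,BJ}, and it exceeds the upper critical exponent.

\begin{corollary}\label{cor:tail}
In the setting of Corollary~\ref{cor:rate}, the plug-in estimator of
$\mathcal D$ has error $O_\Prob(\rho_n)$, uniformly in $h$. If $\psi'(1)<1$ and
$q_c<Q$, then $\hat q_c=\sup\{q\in[1,Q]:\hat\zeta(q)\ge1\}$ satisfies
$\hat q_c-q_c=O_\Prob(\rho_n)$.
\end{corollary}

\begin{proof}
The map $\zeta\mapsto\mathcal D$ is $1$-Lipschitz for the supremum norm. Next,
$\zeta$ is concave with $\zeta(1)=\zeta(q_c)=1$ and $\zeta'(1)>0$, so
$\zeta'(q_c)<0$. If $e=\sup|\hat\zeta-\zeta|$ is small, then $\hat\zeta\ge1$ at
$q_c-2e/|\zeta'(q_c)|$, and $\hat\zeta<1$ to the right of
$q_c+e/|\zeta'(q_c)|$.
\end{proof}

We now turn to the lower bound. It holds even in the log-normal family
$\psi_\gamma(q)=\gamma^2q(q-1)/2$ with known $T$. Write $\Prob_\gamma$ and
$\zeta_\gamma$ for the corresponding law and scaling function.

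\begin{theorem}[Lower bound]\label{thm:lower}
Let $T>0$, $\gamma_0\in(0,1/\sqrt2)$ and $q\notin\{0,1\}$. There is $c>0$ such
that, for all large $n$, with $\gamma_1=\gamma_0+cn^{-1/2}$, every estimator
$\check\zeta$ based on \textup{(O-1)} or \textup{(O-2)} satisfies
\[
\max_{\gamma\in\{\gamma_0,\gamma_1\}}
\Prob_\gamma\Bigl\{|\check\zeta-\zeta_\gamma(q)|\ge
\tfrac12c\gamma_0|q(q-1)|\,n^{-1/2}\Bigr\}\ge\frac14 .
\]
\end{theorem}

\begin{remark}
By Remark~\ref{rem:class}, $\mathcal C(Q,A)$ contains these log-normal models
when $A$ is large. The minimax rate for $\zeta(q)$ over this class is thus
$n^{-1/2}$, up to a power of $\log n$, for every
$q\in[-Q,Q]\setminus\{0,1\}$. The critical exponents play no role in it.
\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with sample moments}
In the log-normal model, $\chi(q)=\gamma^2q^2$, the critical exponents are
$\pm\sqrt2/\gamma$, and $q_c=2/\gamma^2$. The error $n^{-1/2}n^{\gamma^2q^2/2}$
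of the ratio estimator, valid for small $q$, becomes
$n^{-1/2}(\log n)^{5/2+2\gamma^2q^2}$ for all $q$. Our estimator does not use
the log-normal form.

The reason for the gain is simple. An observed mass is a product of multipliers
over about $\log n$ scales. For large $q$, its $q$th moment is carried by
events too rare to occur in $n$ cells. The variable $e^{W_{a,k}}$ involves only
about $\log L$ scales, and \eqref{eq:weak} supplies about $n/L$ replicates of
it. A single path thus provides the repeated sampling called for in
\cite{Man,BGHM}.

\subsection{Comparison with multiplier methods}
Normalizing a mass by a coarser one is an old idea in turbulence. It appears in
the breakdown coefficients of Novikov \cite{Nov}, and Chhabra and Sreenivasan
\cite{CS} used it to compute negative dimensions. There the intervals are
nested, and successive ratios are treated as independent multipliers, which
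they need not be. Our intervals are disjoint, and the proof of
\eqref{eq:gevrey} relies on this.

The weights in \eqref{eq:est} are those of Richardson extrapolation. Bias
reduction in a similar spirit is used for the memory parameter in \cite{AG}.
For fixed $K$, balancing the terms of \eqref{eq:rate} gives the rate
$n^{-K/(2K+1+\chi(q))}$, which resembles the rate $n^{-\beta/(1+2\beta)}$ of
\cite{MRT}. The nodes $j^2$ keep $\sum_j|w_j|$ of order $K^{1/2}$, and this
allows $K$ to grow.

\subsection{What is not proved}
We do not know whether the logarithmic factors are necessary, and we give no
limit law. The tuning in Corollary~\ref{cor:rate} is asymptotic, and moderate
samples would call for a small $K$. The factor $10$ in (A-1) is not optimized.
Models with $\psi(q)=\infty$ for all $q<0$, such as the log-stable ones, are
not covered.

\section{Condition~\ref{cond} holds for cascades and random walks}
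\label{sec:cond}

Let $S$ be a family of intervals with $\mu(S)<\infty$. Then
\begin{equation}\label{eq:twolevy}
\omega_S(x)=\Lambda(\{[u,v]\in S:u\le x\})-\Lambda(\{[u,v]\in S:v<x\}).
\end{equation}
Each term is a time-changed L\'evy process with exponent $\psi$, run for a
total time $\mu(S)$. So $\omega_S$ has a bounded version with countably many
discontinuities. We put $R_S=2\sup|\omega_S|$. The measure $M_{S^c}$ is
independent of $\omega_S$ and almost surely does not charge a given point. If
the lengths in $S$ are bounded below, it follows that
\begin{equation}\label{eq:factor}
M(dx)=e^{\omega_S(x)}M_{S^c}(dx).
\end{equation}
The same factorization applies to inner cascades. Moment bounds for $R_S$ and
$Z$ are given in Lemmas~\ref{lem:max} and~\ref{lem:neg} at the end of this
section.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
We assume (O-1) until Step~4.

\emph{Step 1: A representation of the coefficients.} Map the window
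$\mathcal J_k=[k/n,(k+2\ell)/n]$ affinely onto $[0,2]$. The Jacobian, and the
intervals that cover the window, multiply all masses by a common factor, which
cancels in \eqref{eq:W}. Hence $W_{a,k}$ depends only on the intervals that
have an endpoint in $\mathcal J_k$. The atom in \eqref{eq:mu} has the mass
$\int_T^\infty l^{-2}dl$, and $|\mathcal J_k|\le T$. The traces of these
intervals on the window therefore have the same intensities as under
$du\,dv/(v-u)^2$.

Let $J_1=[0,\eps]$ and $J_2=[1,2]$, with coordinates $x=\eps s$ and $x=1+t$.
Put $\theta=1/(2r+1)$. In either coordinate, the intervals used in
\eqref{eq:W} are $I_i=[(2i-1)\theta,2i\theta]$, $i=1,\dots,r$. They lie in
$[\theta,1-\theta]$. The intervals contained in $J_1$ or in $J_2$ generate the
inner cascades. In the new coordinates these are $\eps M_1$ and $M_2$, where
$M_1$ and $M_2$ are independent copies of the inner cascade of $[0,1]$. The
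family $S_0$ of intervals that contain $J_1$ and miss $J_2$ has measure
$\log(1/\eps)$. All other intervals that can affect $W_{a,k}$ belong to the
family $S_1$ described below, where $s,t\in(0,1)$. Each intensity is obtained
by integrating $du\,dv/(v-u)^2$ over the endpoints that lie outside
$J_1\cup J_2$.
\[
\begin{array}{ccll}
\text{trace on }J_1&\text{trace on }J_2&\text{intensity}&\text{range}\\ \hline
{[0,s]}&\emptyset&ds/s&s\ge\theta\\
{[s,1]}&\emptyset&\{1/(1-s)-\eps/(1-\eps s)\}\,ds&s\le1-\theta\\
{[s,1]}&[0,t]&\eps\,ds\,dt/(1+t-\eps s)^2&\\
{[s,1]}&[0,1]&\eps\,ds/(2-\eps s)&\\
{[0,1]}&[0,t]&dt/(1+t)&\\
\emptyset&[0,t]&\{1/t-1/(1+t-\eps)\}\,dt&t\ge\theta\\
\emptyset&[t,1]&dt/(1-t)&t\le1-\theta\\
\emptyset&[0,1]&\log(2-\eps)&
\end{array}
\]
These intensities are nonnegative for $\eps\in[0,1/2]$. They are holomorphic in
$\eps$ for $|\eps|<1$, and their total variation is at most $C$ for
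$|\eps|\le3/4$.

For a pair $w=(w_1,w_2)$ of bounded functions on $[0,1]$, define
\begin{equation}\label{eq:H}
H(w)=\frac1r\sum_{i=1}^r\Bigl\{\log\int_{I_i}e^{w_1}dM_1
-\log\int_{I_i}e^{w_2}dM_2\Bigr\}.
\end{equation}
We regard $\omega_{S_1}$ as such a pair. By \eqref{eq:factor},
$W_{a,k}=\log\eps+\Lambda(S_0)+H(\omega_{S_1})$, and the last two terms are
independent. Since $\E e^{q\Lambda(S_0)}=\eps^{-\psi(q)}$, the identity in
\eqref{eq:scaling} holds with
\begin{equation}\label{eq:g}
g_q(\eps)=\log\E e^{qH(\omega_{S_1})}.
\end{equation}

\emph{Step 2: Bounds on $g_q$.} Double each $I_i$ about its center. The doubled
intervals have disjoint interiors, so their inner cascades are independent. Let
$S$ consist of $S_1$ and of those intervals inside $J_1$ or $J_2$ that meet
some $I_i$ without being contained in its double. The latter have relative
length at least $\theta/2$, so $\mu(S)\le C$. By \eqref{eq:factor},
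\[
\Bigl|H(\omega_{S_1})-\frac1r\sum_{i=1}^r(\log Z_i-\log Z_i')\Bigr|\le R_S,
\]
where the $Z_i$ and $Z_i'$ are independent copies of $Z$, independent of $R_S$.
For $|q|\le2\bar Q$ we have $p=|q|/r\le1/2$. Lemmas~\ref{lem:max}
and~\ref{lem:neg} then give
\[
e^{g_q(\eps)}\le(\E Z^p\,\E Z^{-p})^r\,\E e^{|q|R_S}\le C .
\]
Jensen's inequality gives $g_q(\eps)\ge-|q|\E R_S\ge-C$. This completes the
proof of \eqref{eq:scaling}. The bound \eqref{eq:gevrey} is
Proposition~\ref{prop:smooth} below.

\emph{Step 3: Weak dependence.} Let $U_k=e^{zW_{a,k}}$ and consider a lag
$h\ge4\ell$. Let $S$ be the family of intervals with one endpoint in
$\mathcal J_k$ and the other in $\mathcal J_{k+h}$. By \eqref{eq:mu},
\[
\mu(S)\le\tau_h:=\frac{16\ell^2}{h^2}
+\frac{2\ell}{nT}\,\mathbf 1(|h-nT|\le2\ell).
\]
Note that $\tau_h\le2$ and $\sum_{h\ge4\ell}\tau_h\le C\ell$. Given the
restriction $\Lambda|_S$, the variables $U_k$ and $U_{k+h}$ are independent.

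Let $U_k^0$ be computed from $M_{S^c}$ in place of $M$. It is independent of
$\Lambda|_S$, and \eqref{eq:factor} shows that
\[
|U_k-U_k^0|\le|U_k^0|(e^{|z|R_S}-1),\qquad |U_k|\ge|U_k^0|e^{-|z|R_S}.
\]
By Lemma~\ref{lem:max}, the second inequality gives $\E|U_k^0|\le C\E|U_k|$.
The first one then gives
\[
\Var\bigl(\E[U_k\mid\Lambda|_S]\bigr)
\le(\E|U_k^0|)^2\,\E(e^{|z|R_S}-1)^2\le C\tau_h\,\E|U_0|^2 .
\]
The same holds for $U_{k+h}$. Therefore
$|\Cov(U_k,U_{k+h})|\le C\tau_h\E|U_0|^2$. For lags below $4\ell$, the
covariance is at most $\E|U_0|^2$ in modulus. Summing over the lags and using
$N\ge n/2$ proves \eqref{eq:weak}.

\emph{Step 4: The random walk.} Under (O-2), each of the $2r$ masses in
\eqref{eq:W} is multiplied by an independent copy of $G^2$, where $G$ is
standard normal and independent of $M$. The conditional expectation of
$e^{zW_{a,k}}$ given $M$ is thus its value under (O-1) times
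\[
\kappa(z)=\bigl(\E|G|^{2z/r}\,\E|G|^{-2z/r}\bigr)^r .
\]
For $|q|\le2\bar Q$ we have $2|q|/r\le9/10$, so $1\le\kappa(q)\le C$. Also
$|\kappa(z)|\le\kappa(\operatorname{Re}z)$. Hence $g_q$ changes only by a
bounded constant. Coefficients with disjoint windows are conditionally
independent given $M$, so their covariance is multiplied by $|\kappa(z)|^2$.
The bounds of Step~3 remain valid.
\end{proof}

It remains to establish the two moment bounds.

\begin{lemma}\label{lem:max}
Assume \textup{(A-1)}. If $\mu(S)\le\tau_0$ and $0\le p\le\bar Q$, then
$\E(e^{pR_S}-1)^2\le C'\mu(S)$, where $C'$ depends only on $Q$, $A$ and
$\tau_0$. In particular, $\E e^{2\bar QR_S}$ is bounded in terms of the same
constants.
\end{lemma}

\begin{proof}
Let $Y$ be a L\'evy process with exponent $\psi$, and put $\tau=\mu(S)$ and
$Y^*=\sup_{t\le\tau}|Y_t|$. By \eqref{eq:twolevy},
$\E(e^{pR_S}-1)^2\le2\E(e^{4pY^*}-1)^2$. It is thus enough to show that
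$\E\sup_{t\le\tau}(e^{\lambda Y_t}-1)^2\le C'\tau$ for $\lambda=\pm4p$. Doob's
inequality gives
\[
\E\sup_{t\le\tau}\bigl(e^{\lambda Y_t-t\psi(\lambda)}-1\bigr)^2
\le4\bigl(e^{\tau\{\psi(2\lambda)-2\psi(\lambda)\}}-1\bigr)\le C'\tau,
\]
because $|2\lambda|\le9Q$. Finally, $|e^{t\psi(\lambda)}-1|\le C'\tau$ for
$t\le\tau$.
\end{proof}

The next lemma follows a classical argument; see \cite{Mol,BJ}. We include it
in order to have uniform constants.

\begin{lemma}\label{lem:neg}
If $\psi\in\mathcal C(Q,A)$, then $\E Z^{-2Q}\le C$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:factor} to the inner cascade of $[0,1]$, keeping only the
middle halves of $[1/4,1/2]$ and $[1/2,3/4]$. This gives $Z\ge V(Z_1+Z_2)$,
where $V,Z_1,Z_2$ are independent, $Z_1$ and $Z_2$ are copies of $Z$, and
$V=e^{-R_S}/4$ with $\mu(S)\le C$. By Lemma~\ref{lem:max}, $\E V^{-2Q}\le C$.

The function $\varphi(s)=\E e^{-sZ}$ therefore satisfies
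\[
\varphi(s^2)\le\Prob(V<1/s)+\varphi(s)^2\le Cs^{-2}+\varphi(s)^2 .
\]
Choose $C_1$ with $C_1^2\ge C+C_1$, and put $\bar\varphi(s)=\varphi(s)+C_1/s$.
Then $\bar\varphi(s^2)\le\bar\varphi(s)^2$. By (A-2),
$\bar\varphi(s_0)\le1-1/(2A)$ for some $s_0>1$ that depends only on $Q$ and
$A$. Iterating, we find $\varphi(s)\le Cs^{-\beta}$ with
$\beta=\beta(Q,A)>0$. Hence $\E Z^{-p}\le C$ for $p\le\beta/2$. Since
$Z\ge V(Z_1Z_2)^{1/2}$, we also have
$\E Z^{-2p}\le\E V^{-2p}(\E Z^{-p})^2$. Finitely many doublings of $p$ give the
result.
\end{proof}

\section{Smoothness of the remainder}\label{sec:smooth}

In \eqref{eq:g}, the parameter $\eps$ enters only through the intensities of
$S_1$. Differentiating in an intensity amounts to applying the generator of the
L\'evy process. We bound the iterates of this generator by Cauchy's
inequalities.

\begin{proposition}\label{prop:smooth}
Let $\psi\in\mathcal C(Q,A)$ and $|q|\le Q$. The function \eqref{eq:g} extends
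smoothly to $[0,1/2]$ and satisfies \eqref{eq:gevrey}.
\end{proposition}

\begin{proof}
\emph{Step 1: Discretization.} In both coordinates, split each $I_i$ into equal
cells. Replace $\omega_{S_1}$ on each cell by its value at the midpoint, and
let $f(\eps)$ be the resulting value of $\E e^{qH}$.

As the mesh tends to $0$, the step functions converge to $\omega_{S_1}$ outside
a countable set, which $M_1$ and $M_2$ almost surely do not charge. Moreover,
$e^{qH}$ is dominated by $e^{qH(0)}e^{|q|R_{S_1}}$. This variable is integrable
by independence and the argument of Step~2 in Section~\ref{sec:cond}. Hence
$\log f(\eps)\to g_q(\eps)$ for $\eps\in(0,1/2]$. By the Arzel\`a--Ascoli
theorem, it suffices to prove \eqref{eq:gevrey} for $\log f$, with a constant
that does not depend on the mesh.

Group the intervals of $S_1$ according to the set $\pi$ of cells whose
midpoints they contain. The discretized field is
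$\sum_\pi Y_\pi(\tau_\pi(\eps))\mathbf 1_\pi$, where the $Y_\pi$ are finitely
many independent L\'evy processes with exponent $\psi$. Each $\tau_\pi(\eps)$
is an integral of the intensities in the table over a region that does not
depend on $\eps$. Cauchy's inequalities on discs of radius $1/4$ give
\begin{equation}\label{eq:tau}
\sum_\pi\frac{|\tau_\pi^{(i)}(\eps)|}{i!}\le C4^i,\qquad
\eps\in[0,1/2],\ i\ge1 .
\end{equation}
Thus $f(\eps)=\Phi(\tau(\eps))$, where
\[
\Phi(\tau)=\E F\bigl((Y_\pi(\tau_\pi))_\pi\bigr),\qquad
F(y)=\E\exp\Bigl\{qH\Bigl(\sum_\pi y_\pi\mathbf 1_\pi\Bigr)\Bigr\}.
\]

\emph{Step 2: Iterated generators.} Fix $y$ and sets $\pi_1,\dots,\pi_j$, not
necessarily distinct. Let $F_j(x_1,\dots,x_j)$ be the value of $F$ when
$w=\sum_ix_i\mathbf 1_{\pi_i}$ is added to the field. Take complex $x_i$ with
$|\operatorname{Im}x_i|\le1/j$, so that $|\operatorname{Im}w|\le1$. Each
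integral in \eqref{eq:H} then lies in the right half-plane. Its modulus is
multiplied by a factor between $\cos(1)e^{\min\operatorname{Re}w}$ and
$e^{\max\operatorname{Re}w}$. Since
$\max\operatorname{Re}w-\min\operatorname{Re}w\le\sum_i|\operatorname{Re}x_i|$,
the function $F_j$ is holomorphic in this region, and
\[
|F_j(x)|\le(\cos1)^{-Q}\exp\Bigl(Q\sum_i|\operatorname{Re}x_i|\Bigr)F(y).
\]
Use Cauchy's inequalities on polydiscs of radius $1/j$. At a real point $x$,
every derivative of $F_j$ of order at most two in each variable is bounded by
\begin{equation}\label{eq:cauchy}
C(2j^2)^j\exp\Bigl(Q\sum_i|x_i|\Bigr)F(y).
\end{equation}
The generator of the L\'evy process can be written as
\[
\mathcal G\phi(0)=b\phi'(0)+\frac{\sigma^2}2\phi''(0)
+\int\!\!\int_0^1(1-t)\,x^2\phi''(tx)\,dt\,\nu(dx).
\]
Let $\mathcal G_\pi$ denote its action on the coordinate $y_\pi$. Applying
$\mathcal G$ to each variable of $F_j$, and using \eqref{eq:cauchy} and (A-1),
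we obtain
\[
|\mathcal G_{\pi_1}\cdots\mathcal G_{\pi_j}F(y)|\le(Cj^2)^jF(y).
\]
All derivatives of $F$ are $O(\exp(Q\sum_\pi|y_\pi|))$. So Dynkin's formula
applies repeatedly, $\Phi$ is $C^\infty$ on the closed orthant, and
\begin{equation}\label{eq:Phi}
|\partial_{\pi_1}\cdots\partial_{\pi_j}\Phi(\tau)|
=\bigl|\E\,\mathcal G_{\pi_1}\cdots\mathcal G_{\pi_j}
F\bigl((Y_\pi(\tau_\pi))_\pi\bigr)\bigr|\le(Cj^2)^j\,\Phi(\tau).
\end{equation}

\emph{Step 3: Composition.} By Fa\`a di Bruno's formula,
\[
\frac{f^{(m)}}{m!}=\sum_{j=1}^m\frac1{j!}
\sum_{\substack{m_1+\dots+m_j=m\\ m_i\ge1}}\ \sum_{\pi_1,\dots,\pi_j}
\partial_{\pi_1}\cdots\partial_{\pi_j}\Phi\
\prod_{i=1}^j\frac{\tau_{\pi_i}^{(m_i)}}{m_i!}.
\]
Together with \eqref{eq:tau}, \eqref{eq:Phi} and $j^j\le e^jj!$, this gives
\[
\frac{|f^{(m)}|}{m!\,f}\le4^m\sum_{j=1}^m\binom{m-1}{j-1}(Cj)^j\le(C_2m)^m
\]
for a constant $C_2=C_2(Q,A)$. Fix $\eps$ and $m$, and let
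$P(h)=\sum_{i=0}^mf^{(i)}(\eps)h^i/(i!f(\eps))$. For complex $h$ with
$|h|\le1/(3C_2m)$, we have $|P(h)-1|\le\sum_{i\ge1}3^{-i}=1/2$, and so
$|\log P(h)|\le1$. The coefficient of $h^m$ in $\log P$ is
$(\log f)^{(m)}(\eps)/m!$. By Cauchy's inequality, its modulus is at most
$(3C_2m)^m$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:lower}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
A direct computation gives $w_j=\prod_{i\ne j}i^2/(i^2-j^2)$. These are the
weights of Lagrange interpolation at $0$ from the nodes $cj^2$,
$j=1,\dots,K$, for any $c>0$. In particular, $\sum_jw_j=1$. Moreover,
\begin{equation}\label{eq:weights}
\sum_{j=1}^K|w_j|=2\binom{2K}K^{-1}\sum_{j=1}^K\binom{2K}{K-j}
\le4^K\binom{2K}K^{-1}\le2K^{1/2}.
\end{equation}
Put $m_a(q)=\E\hat m_a(q)$ and $e_a(q)=\hat m_a(q)/m_a(q)-1$. By
\eqref{eq:scaling},
\begin{equation}\label{eq:decomp}
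(\log2)\{\hat\zeta(q)-\zeta(q)\}
=\sum_jw_j\Bigl\{g_q\Bigl(\frac{2j^2}L\Bigr)-g_q\Bigl(\frac{j^2}L\Bigr)\Bigr\}
+\sum_jw_j\log\frac{1+e_{2j^2}(q)}{1+e_{j^2}(q)} .
\end{equation}
The remainder formula for Lagrange interpolation and \eqref{eq:gevrey} give,
for $c\in\{1/L,2/L\}$,
\[
\Bigl|\sum_jw_jg_q(cj^2)-g_q(0)\Bigr|\le(CK)^K\prod_{j=1}^Kcj^2
\le(2CK^3/L)^K .
\]
This bounds the first sum in \eqref{eq:decomp}, uniformly in $|q|\le Q$.

For the second sum, \eqref{eq:scaling}, \eqref{eq:weak} and $\eps\ge1/L$ give
\[
\E e_a(q)^2\le C\,\frac Ln\,\eps^{\zeta(2q)-2\zeta(q)}
\le\frac{CL^{1+\chi(q)}}n .
\]
Outside an event of probability at most $Cv(q)$, all the $|e_a(q)|$ in
\eqref{eq:decomp} are at most $1/2$. In that case
$|\log(1+e_a)|\le2|e_a|$. Now \eqref{eq:weights} and Markov's inequality yield
\eqref{eq:rate}.

For the uniform bound, let $\zeta_*\le C$ be the supremum of $|\zeta(q)|$ over
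$|q|\le2\bar Q$ and over all $\psi$ that satisfy (A-1). The function
$\hat m_a-m_a$ is holomorphic near the disc $|z|\le\bar Q$. Cauchy's formula on
the boundary of this disc, \eqref{eq:weak} and \eqref{eq:scaling} give
\[
\E\sup_{|q|\le Q}|\hat m_a(q)-m_a(q)|^2\le CL^{1+\zeta_*}/n .
\]
Since $m_a(q)\ge L^{-\zeta_*}/C$, the preceding argument applies to
$\sup_q|e_a(q)|$ with $\chi_*=3\zeta_*$.
\end{proof}

For the lower bound, we reproduce the effect of a change in $\gamma$ on the $n$
masses by a shift of the underlying Gaussian field. Gaussian integration by
parts is used for a similar purpose in \cite{Gob}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The data in (O-2) are a randomization of those in (O-1), so we assume (O-1).
Let $\gamma$ range over a compact neighborhood of $\gamma_0$ in
$(0,1/\sqrt2)$. In this proof, $C$ depends only on this neighborhood and on
$T$. We shall show that, for large $n$,
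\begin{equation}\label{eq:tv}
\|\Prob_\gamma-\Prob_{\gamma'}\|_{\mathrm{TV}}\le Cn^{1/2}|\gamma-\gamma'| .
\end{equation}
The theorem then follows from the two-point argument. Indeed, for small $c$,
the distance between $\Prob_{\gamma_0}$ and $\Prob_{\gamma_1}$ is at most
$1/2$, while
$|\zeta_{\gamma_1}(q)-\zeta_{\gamma_0}(q)|\ge c\gamma_0|q(q-1)|n^{-1/2}$.

\emph{Step 1: The Gaussian field.} Let $n\ge3/T$ and $\eta\le1/n$. We have
$\omega_\eta=\gamma h-\gamma^2s_\eta/2$, where $s_\eta=1+\log(T/\eta)$ and $h$
is a continuous stationary Gaussian process with covariance
\[
\Gamma(x)=\int_\eta^\infty\bigl(\min(l,T)-|x|\bigr)_+\frac{dl}{l^2}.
\]
Its Fourier transform satisfies
\[
\hat\Gamma(\xi)=\int_\eta^\infty
\frac{4\sin^2(\xi\min(l,T)/2)}{\xi^2l^2}\,dl
\ge\frac1{C(1+|\xi|+\eta\xi^2)} .
\]
To see this, integrate over $l\ge T$ if $|\xi|<2/T$, over
$[1/|\xi|,2/|\xi|]$ if $2/T\le|\xi|\le1/\eta$, and over $[\eta,2\eta]$
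otherwise.

Since $\Gamma$ is supported in $[-T,T]$, we may realize $h$ on a circle of
length $T+3$ without changing its law on $[-1,2]$. Its Cameron--Martin norm
then obeys
\begin{equation}\label{eq:CM}
\|v\|_{\mathcal H}^2\le C\bigl(\|v\|_2^2+\|v\|_2\|v'\|_2+\eta\|v'\|_2^2\bigr).
\end{equation}
Let $\phi\ge0$ be smooth, supported in $(0,1)$, and at least $1$ on
$[1/4,3/4]$. Put $\phi_k(x)=\phi(nx-k)$ for $0\le k<n$. By \eqref{eq:CM},
\begin{equation}\label{eq:bumps}
\Bigl\|\sum_k\alpha_k\phi_k\Bigr\|_{\mathcal H}^2\le C\sum_k\alpha_k^2
\quad\text{for all real }\alpha_k,\qquad \|1\|_{\mathcal H}\le C .
\end{equation}

\emph{Step 2: The shift.} Let $\varrho$ be a smooth even probability density
supported in $[-1/2,1/2]$, and let $\varrho_n=n\varrho(n\,\cdot)$. Write
$M^\eta(dx)=e^{\omega_\eta(x)}dx$ and $\Delta_k=[k/n,(k+1)/n]$. Define
\[
\Xi=h-\varrho_n*h-\gamma\{s_\eta-\log(nT)\},\qquad
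\alpha_k=\frac{\int_{\Delta_k}\Xi\,dM^\eta}{\int\phi_k\,dM^\eta},
\]
\[
V=\frac1\gamma\Bigl\{\varrho_n*h-\gamma\log(nT)+\sum_k\alpha_k\phi_k\Bigr\}.
\]
Let $D_v$ denote the derivative in the direction $v\in\mathcal H$. Then
\[
D_VM^\eta(\Delta_k)=\gamma\int_{\Delta_k}V\,dM^\eta
=\int_{\Delta_k}(h-\gamma s_\eta)\,dM^\eta=\partial_\gamma M^\eta(\Delta_k).
\]
Let $\Psi$ be a smooth, compactly supported function of the $n$ masses.
Integration by parts gives
\begin{equation}\label{eq:ibp}
\partial_\gamma\E\Psi=\E D_V\Psi=\E[\Psi\,\dv V],
\end{equation}
where $\dv$ is the Gaussian divergence. For fixed $\eta$, the integrability
needed here holds because $\sup|h|$ has exponential moments of all orders.

We bound the three terms of $V$ separately. Convolution by $\varrho_n$ is
diagonal in the Fourier basis, and the squares of its eigenvalues sum to at
most $Cn$. So $\E\{\dv(\varrho_n*h)\}^2\le Cn$. By \eqref{eq:bumps}, the
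constant term contributes at most $C\log^2n$. For the last term, the variance
formula for the divergence \cite[Section~1.3]{Nua} reads
\begin{equation}\label{eq:skor}
\E\Bigl\{\dv\sum_k\alpha_k\phi_k\Bigr\}^2
=\E\Bigl\|\sum_k\alpha_k\phi_k\Bigr\|_{\mathcal H}^2
+\sum_{k,j}\E\bigl[D_{\phi_j}\alpha_k\,D_{\phi_k}\alpha_j\bigr].
\end{equation}
Here $D_{\phi_j}\alpha_k=0$ unless $|j-k|\le1$, and
\begin{equation}\label{eq:Dalpha}
D_{\phi_j}\alpha_k=
\frac{\int_{\Delta_k}(\phi_j-\varrho_n*\phi_j+\gamma\phi_j\Xi)\,dM^\eta}
{\int\phi_k\,dM^\eta}
-\gamma\alpha_k\frac{\int\phi_j\phi_k\,dM^\eta}{\int\phi_k\,dM^\eta}.
\end{equation}

\emph{Step 3: Local moments.} We claim that
$\E\alpha_k^2+\E(D_{\phi_j}\alpha_k)^2\le C$. These variables depend on $h$
only on three adjacent cells, and they do not change when a constant is added
to $h$. As in Step~1 of Section~\ref{sec:cond}, we may therefore rescale and
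assume that $n=1$, $T=3$, $k=0$ and $\eta\le1$.

Conditional Jensen's inequality, \eqref{eq:factor}, and Lemmas~\ref{lem:max}
and~\ref{lem:neg} with $Q=2$ give
\[
\E\Bigl(\int\phi\,dM^\eta\Bigr)^{-4}\le\E M([1/4,3/4])^{-4}\le C .
\]
The last ratio in \eqref{eq:Dalpha} is at most $\sup\phi$. By the
Cauchy--Schwarz inequality, it remains to bound the fourth moments of
$M^\eta([0,1])$ and of $\int_0^1\varphi\,\Xi\,dM^\eta$, for bounded
deterministic $\varphi$.

Take $x_1,\dots,x_4\in[0,1]$ and write $\Gamma_{ij}=\Gamma(x_i-x_j)$, so that
$0\le\Gamma_{ij}\le\log(3/|x_i-x_j|)$. The Cameron--Martin formula gives
\[
\E\prod_{i=1}^4\Xi(x_i)e^{\omega_\eta(x_i)}
=e^{\gamma^2\sum_{i<j}\Gamma_{ij}}\,
\E\prod_{i=1}^4\Bigl\{\Xi(x_i)+\gamma\sum_{j=1}^4\Cov(\Xi(x_i),h(x_j))\Bigr\}.
\]
The function $\varrho*\Gamma$ is bounded uniformly in $\eta$, and the term
$\gamma\Gamma_{ii}=\gamma s_\eta$ cancels with the centering in $\Xi$. So the
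$i$th Gaussian factor has mean $O(1+\sum_{j\ne i}\Gamma_{ij})$. Two distinct
factors have covariance $\Gamma_{ij}+O(1)$. Their variances do not enter Wick's
formula, since each factor occurs once. The last display is thus at most
\[
C\prod_{i<j}|x_i-x_j|^{-\gamma^2}
\Bigl(1+\sum_{i<j}\log\frac3{|x_i-x_j|}\Bigr)^4
\]
in modulus. This is integrable, because Selberg's integral
$\int_{[0,1]^4}\prod_{i<j}|x_i-x_j|^{-s}dx$ is finite for $s<1/2$ \cite{FW}.
The same computation without the factors $\Xi(x_i)$ bounds
$\E M^\eta([0,1])^4$. This proves the claim.

By \eqref{eq:bumps} and \eqref{eq:skor}, we conclude that
$\E(\dv V)^2\le Cn$, uniformly in $\eta$. Then \eqref{eq:ibp} gives
$|\E_\gamma\Psi-\E_{\gamma'}\Psi|\le Cn^{1/2}|\gamma-\gamma'|\sup|\Psi|$.
Letting $\eta\to0$ and taking the supremum over $\Psi$ yields \eqref{eq:tv}.
\end{proof}

\end{document}
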